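\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype,enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\silp}{silp}\DeclareMathOperator{\spli}{spli}\DeclareMathOperator{\sfli}{sfli}
\DeclareMathOperator{\FPD}{FPD}\DeclareMathOperator{\pd}{pd}\DeclareMathOperator{\id}{id}\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\Gpd}{Gpd}\DeclareMathOperator{\Ggldim}{Ggldim}\DeclareMathOperator{\Gcd}{Gcd}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\Hom}{Hom}
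\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\op}{\mathrm{op}}
\newcommand{\bF}{\mathbf F}\newcommand{\bM}{\mathbf M}\newcommand{\m}{\mathfrak m}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2em}
\title{A criterion for the silp--spli equality for skew group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

\begin{abstract}
Let a group $G$ act on an arbitrary ring $R$. We show that $\silp(R\rtimes G)=\spli(R\rtimes G)$ if and only if either $\silp(R)=\spli(R)$ or $G$ has infinite Gorenstein cohomological dimension over a canonical countable subring of $R$, and we bound both invariants from above and below. We also show that the equality always holds when $R$ is isomorphic to its opposite and is $\aleph_m$-coherent for some finite $m$. This includes every commutative ring of cardinality less than $\aleph_\omega$.
\end{abstract}

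\section{Introduction}
For an associative ring $A$ with identity, Gedrich and Gruenberg \cite{GG} defined
\begin{align*}
\silp(A)&=\sup\{\id_AP:P\text{ a projective left }A\text{-module}\},\\
\spli(A)&=\sup\{\pd_AI:I\text{ an injective left }A\text{-module}\}.
\end{align*}
They showed that the two numbers agree if neither is infinite, and asked whether
\begin{equation}\label{symmetry}
\silp(A)=\spli(A)
\end{equation}
holds without exception. For Artin algebras this is the Gorenstein symmetry conjecture. For general rings the answer is now known to be negative: Chen and Ding \cite{CD} found an algebra of countable dimension with $\silp=1$ and $\spli=\infty$. See also Shaul \cite{Shaul} for the failure of Gorenstein symmetry over Noetherian rings. The problem is therefore to decide which rings satisfy \eqref{symmetry}. We solve it for skew group rings, in terms of the coefficient ring and the group.

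We first review what is known for group rings. Emmanouil \cite{Emm} proved \eqref{symmetry} for $\Z G$, and Dalezios and Emmanouil \cite[Remark 25(ii)]{DE} proved it for $kG$ with $k$ commutative and $\aleph_0$-Noetherian. Write $\Gcd_kG$ for the Gorenstein projective dimension of the trivial $kG$-module $k$. When $k$ is commutative with $\spli(k)<\infty$, characteristic modules show that $\spli(kG)$ is finite exactly when $\Gcd_kG$ is; see \cite{Ren,Ster}. The result closest to ours is that of Zhang and Dai \cite[Theorem 1.1]{ZD}: for every ring $R$ and every group $G$,
\begin{equation}\label{ZD}
\silp(R)=\spli(R)\quad\Longrightarrow\quad\silp(RG)=\spli(RG).
\end{equation}
Under the same hypothesis they bound the common value by $\silp(R)+\Gcd_\Z G$ \cite[Corollary 8.3]{ZD}.

A second line of work concerns rings isomorphic to their opposites, and supplies the hypothesis of \eqref{ZD}. For such rings \eqref{symmetry} is known in the $\aleph_0$-Noetherian case \cite{ET,DE} and, by a theorem of Chatzistavridis and Emmanouil, in the weakly coherent case; see the account in \cite[Section 1]{ZD}. Call a ring left $\aleph_m$-coherent if each of its $\aleph_m$-generated left ideals is $\aleph_m$-presented. Dai and Zhang \cite[Theorem 3.3 and Corollary 3.4]{DZ} settled the $\aleph_1$-coherent case.

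Our first theorem makes no assumption on $R$ and allows $G$ to act. It uses the subring $k\subseteq R$ generated by the Drazin inverses of those primes which have one in $R$; see Section~\ref{sec:core}. For instance, $k=\Z/n\Z$ in characteristic $n>0$, and $k=\Q$ if $\Q\subseteq R$.

\begin{theorem}\label{intro-main}
Let a group $G$ act by automorphisms on a ring $R$. Put $A=R\rtimes G$ and $\gamma=\Gcd_kG$. Then
\begin{align*}
\max\{\silp(R),\gamma\}&\leq\silp(A)\leq\silp(R)+\gamma,\\
\max\{\spli(R),\gamma-1\}&\leq\spli(A)\leq\spli(R)+\gamma.
\end{align*}
Consequently $\silp(A)=\spli(A)$ if and only if $\silp(R)=\spli(R)$ or $\gamma=\infty$.
\end{theorem}

Our second theorem passes from $\aleph_1$ to every $\aleph_m$. It removes the hypothesis of \eqref{ZD} for all commutative rings of cardinality less than $\aleph_\omega$, with no restriction on the group.

\begin{theorem}\label{intro-coherent}
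Let $R$ be left $\aleph_m$-coherent for some finite $m$. Then every injective right $R$-module has flat dimension at most $\silp(R)$. If moreover $R\cong R^{\op}$, then
\[
\silp(R\rtimes G)=\spli(R\rtimes G)
\]
for every group $G$ and every action of $G$ on $R$.
\end{theorem}

Both proofs use Proposition~\ref{detect}, which deduces the vanishing of $\Tor$ from that of $\Ext$. We do not settle \eqref{symmetry} for commutative rings of arbitrary size; see Remark~\ref{open}.

Rings are nonzero and have an identity. A module is a unital left module unless we say otherwise. Dimensions may be infinite, $M^{(I)}$ is a direct sum of copies of $M$ indexed by $I$, and $M^+=\Hom_\Z(M,\Q/\Z)$. The $i$th syzygy of $M$ in a chosen projective resolution is $\Omega^iM$, with $\Omega^0M=M$.

\section{Preliminaries and pure descent}

We write $\Gpd$ for Gorenstein projective dimension and $\Ggldim(A)$ for its supremum over all $A$-modules. The supremum of the finite projective dimensions of $A$-modules is $\FPD(A)$, and that of the flat dimensions of injective $A$-modules is $\sfli(A)$. A module $M$ is Mittag-Leffler if $(\prod_iN_i)\otimes_AM\to\prod_i(N_i\otimes_AM)$ is injective for every family $(N_i)$ of right modules.

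\begin{proposition}\label{facts}
The following hold over any ring $A$.
\begin{enumerate}
\item $\Ggldim(A)=\max\{\silp(A),\spli(A)\}=\max\{\sfli(A),\FPD(A)\}$. If this number is finite, then $\silp(A)=\spli(A)$.
\item $\FPD(A)\leq\silp(A)$, and every flat module has projective dimension at most $\FPD(A)$.
\item If $\spli(A)$ and $\sfli(A^{\op})$ are finite, then $\silp(A)=\spli(A)$.
\item If $\Gpd_AM=d<\infty$, there is an exact sequence $0\to M\to\Lambda\to N\to0$ with $\pd_A\Lambda=d$ and $N$ Gorenstein projective.
\item Projective modules and pure submodules of Mittag-Leffler modules are Mittag-Leffler. A countable subset of a Mittag-Leffler module lies in a countably generated pure submodule. A countably generated flat Mittag-Leffler module is projective.
\end{enumerate}
\end{proposition}
Part (i) is in \cite[1.6]{GG} and \cite[Theorem 1.18]{CELTW}. The inequality in (ii) is standard, and the assertion on flat modules is due to Jensen \cite{Jensen70}. Part (iii) is \cite[Corollary 22]{DE}, part (iv) is \cite[Lemma 2.17]{CFH}, and part (v) is in \cite[Part II, Section 2]{RG}. From (i) and (iii) we obtain
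\begin{equation}\label{selfop}
A\cong A^{\op}\quad\Longrightarrow\quad\Ggldim(A)=\spli(A).
\end{equation}

The next lemma adapts to noncommutative rings the descent argument of Raynaud and Gruson \cite{RG}; see also \cite{Herbera}.

\begin{lemma}\label{descent}
Let $S$ be a subring of $A$ which is pure in $A$ as a left $S$-module. If $F$ is a flat $S$-module and $A\otimes_SF$ is projective over $A$, then $F$ is projective.
\end{lemma}
\begin{proof}
Let $(N_i)$ be a family of right $S$-modules and consider
\[
\Bigl(\prod_iN_i\Bigr)\otimes_SF\longrightarrow
\Bigl(\prod_i(N_i\otimes_SA)\Bigr)\otimes_SF\longrightarrow
\prod_i(N_i\otimes_SA\otimes_SF).
\]
The first map is injective by purity and flatness. The second is injective because $A\otimes_SF$ is Mittag-Leffler over $A$. The composite factors through $\prod_i(N_i\otimes_SF)$, so $F$ is Mittag-Leffler.

By Kaplansky's theorem $A\otimes_SF=\bigoplus_iP_i$ with each $P_i$ countably generated. Call $F'\subseteq F$ adapted if it is pure and $A\otimes_SF'$ is the sum of some of the $P_i$. Given $x\in F$, Proposition~\ref{facts}(v) provides countably generated pure submodules $F_0\subseteq F_1\subseteq\cdots$, with $x\in F_0$, such that $A\otimes_SF_{t+1}$ contains every $P_i$ to which $A\otimes_SF_t$ has nonzero projection. Their union is adapted and countably generated. It is flat and Mittag-Leffler, hence projective.

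If $F'$ is adapted, then $F/F'$ satisfies the hypotheses again, with the inherited decomposition, and preimages of its adapted submodules are adapted. Unions of chains of adapted submodules are also adapted. Transfinite iteration thus exhibits $F$ as the union of a continuous chain with projective successive quotients, so $F$ is projective.
\end{proof}

\section{Derived limits over finite subsets}

For an infinite ordinal $\alpha$, let $D_\alpha$ be the set of its finite subsets, directed by inclusion. Let $\bM=(M_\sigma)$ be an inverse system of abelian groups on $D_\alpha$. Its derived limits $H^p(\alpha;\bM)=\varprojlim^p\bM$ are computed by the usual cochain complex
\[
C^p(\alpha;\bM)=\prod_{\sigma_0\subseteq\cdots\subseteq\sigma_p}M_{\sigma_0},
\]
whose differential we denote by $\delta$. They are also the groups $\Ext^p(\Delta\Z,\bM)$ in the category of inverse systems, where $\Delta\Z$ is the constant system; see \cite{Jensen72}. We need two classical facts \cite{Goblot,Mitchell}:
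\begin{align}
|\alpha|\leq\aleph_m&\ \Longrightarrow\ H^p(\alpha;\bM)=0\quad(p>m+1),\label{goblot}\\
M_\sigma=0\text{ for all }\sigma\text{ containing some fixed }\sigma_0&\ \Longrightarrow\ H^p(\alpha;\bM)=0\quad(p\geq0).\label{cofinal}
\end{align}

A family $B=(B_\tau)_{\tau\in D_\alpha}$ of abelian groups determines an inverse system
\[
\bF(B)_\sigma=\bigoplus_{\tau\supseteq\sigma}B_\tau,
\]
with inclusions as transition maps. For $\beta<\alpha$, its restriction to $D_\beta$ has the same form, for the family $\rho\mapsto\bigoplus_{\tau\cap\beta=\rho}B_\tau$. We write $B^{(I)}=(B_\tau^{(I)})$, and we let $B[\beta]$ be the family obtained from $B$ by replacing $B_\tau$ with $0$ whenever $\tau\not\subseteq\beta$. Note that $\bF(B[\beta])_\sigma=0$ if $\beta\in\sigma$.

The following lemma is modelled on Mitchell's nonvanishing theorem \cite{Mitchell} and on the cohomology of locally finite groups of cardinality $\aleph_m$ \cite{KT}. The construction in (ii) is an argument of Eklof's type \cite{EM}. We prove the precise form needed below.

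\begin{lemma}\label{limits}
Let $|\alpha|=\aleph_m$ with $m$ finite, and let $B$ be a family indexed by $D_\alpha$.
\begin{enumerate}
\item $H^p(\alpha;\bF(B))=0$ for $p\ne m+1$.
\item If $B_\tau\ne0$ for every $\tau$, then $H^{m+1}(\alpha;\bF(B^{(\omega_m)}))\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
After relabelling we may take $\alpha=\omega_m$. The subgroups $\bF(B)_\sigma$ have zero intersection, so $H^0=0$. By \eqref{goblot}, only the degrees $1\leq p\leq m$ remain in (i). We argue by induction on $m$.

Let $m=0$. The sets $\{0,\ldots,r-1\}$ are cofinal, and the corresponding groups $T_r$ of $\bF(B)$ form a decreasing chain of partial sums of $\bigoplus_\tau B_\tau$. Hence
\[
H^1(\omega;\bF(B))\cong\prod_r(T_r/T_{r+1})\Big/\bigoplus_r(T_r/T_{r+1}).
\]
This is nonzero when all $B_\tau$ are nonzero. Applying this to $B^{(\omega)}$ gives (ii).

Let $m\geq1$, and let $\beta$ range over the ordinals with $\omega_{m-1}\leq\beta<\omega_m$. We shall use the following observation.
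\begin{itemize}
\item[$(*)$] If $b$ is a cochain on $D_{\omega_m}$ with values in a direct sum $\bigoplus_{\xi<\omega_m}\bM^\xi$, there are arbitrarily large $\beta$ for which $b|_{D_\beta}$ has values in $\bigoplus_{\xi<\beta}\bM^\xi$.
\end{itemize}
Indeed, $b|_{D_\beta}$ involves fewer than $\aleph_m$ summands. Since $\omega_m$ is regular, starting anywhere we can choose $\beta_0<\beta_1<\cdots$ so that $b|_{D_{\beta_t}}$ involves only indices below $\beta_{t+1}$. Then $\sup_t\beta_t$ has the required property.

To prove (i), let $c$ be a $p$-cocycle with $1\leq p\leq m$. Decompose $\bF(B)$ according to $\sup\tau$. By $(*)$, for arbitrarily large $\beta$ the cocycle $c$ agrees on $D_\beta$ with its component in the summand $\bF(B[\beta])$. That component is a coboundary by \eqref{cofinal}. Hence $c|_{D_\beta}$ is a coboundary for every $\beta$.

Let $b$ and $b'$ be primitives of $c$ on $D_\beta$ and $D_{\beta+1}$. By induction $H^{p-1}(\beta;\bF(B))=0$, so $b'|_{D_\beta}-b=\delta a$ for some $a$, with $a=0$ if $p=1$. If $\tilde a$ is the extension of $a$ by zero, then $b'-\delta\tilde a$ is a primitive on $D_{\beta+1}$ extending $b$. Taking unions at limit ordinals, we obtain a primitive of $c$ on $D_{\omega_m}$.

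To prove (ii), put $\bM^\beta=\bF(B^{(\omega_{m-1})}[\beta])$, and put $\bM^\xi=0$ for $\xi<\omega_{m-1}$. The system $\bM=\bigoplus_\xi\bM^\xi$ is a direct summand of $\bF(B^{(\omega_m)})$, so it suffices to show $H^{m+1}(\omega_m;\bM)\neq0$. By induction there are cocycles $z_\beta\in C^m(\beta;\bM^\beta)$ which are not coboundaries. Let $\tilde z_\beta\in C^m(\beta+1;\bM^\beta)$ be the extension by zero.

We define compatible cocycles $c_\beta\in C^{m+1}(\beta;\bigoplus_{\xi<\beta}\bM^\xi)$, starting with zero and taking unions at limit ordinals. Given $c_\beta$, by \eqref{goblot} we have $c_\beta=\delta a$ for some $a\in C^m(\beta;\bigoplus_{\xi<\beta}\bM^\xi)$. Extend $a$ by zero to a cochain $\tilde a$ on $D_{\beta+1}$ and set
\[
c_{\beta+1}=\delta(\tilde a+\tilde z_\beta).
\]
This restricts to $c_\beta$ because $\delta z_\beta=0$. Let $c$ be the union of the $c_\beta$.

Suppose $c=\delta b$. Choose $\beta$ as in $(*)$, and let $b'$ be the $\bM^\beta$-component of $b|_{D_{\beta+1}}$. Then $b'$ vanishes on $D_\beta$ and $\delta b'=\delta\tilde z_\beta$. So $\tilde z_\beta-b'$ is a cocycle in $C^m(\beta+1;\bM^\beta)$ extending $z_\beta$. It is a coboundary by \eqref{cofinal}, and hence so is $z_\beta$. This contradiction shows that $c$ is not a coboundary.
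\end{proof}

\begin{proposition}\label{detect}
Let $X$ be an $A$-module and let $(Q,d)$ be a chain complex of free $A$-modules. Suppose that $Q_{q+1}$ has rank at most $\aleph_m$, with $m$ finite, and that
\[
H^j\bigl(\Hom_A(Q,X^{(\omega_m)})\bigr)=0\qquad(q\leq j\leq q+m+1).
\]
Then $H_q(X^+\otimes_AQ)=0$.
\end{proposition}
\begin{proof}
For a family $B$ indexed by $D=D_{\omega_m}$, set
\[
\Phi(B)=H^{m+1}\bigl(\omega_m;\bF(B^{(\omega_m)})\bigr).
\]
This is an additive functor, and it is exact by Lemma~\ref{limits}(i). We regard an abelian group as a constant family. In particular $\Phi(X)$ is an $A$-module, by functoriality.

By \eqref{goblot}, $\Delta\Z$ has a projective resolution of length $m+1$. A projective inverse system is a summand of a direct sum of systems representing the functors $\bM\mapsto M_\sigma$. Mapping this resolution into $\bF(X^{(\omega_m)})$ and using Lemma~\ref{limits}(i), we get an exact sequence of $A$-modules
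\[
0\longrightarrow Y^0\longrightarrow\cdots\longrightarrow Y^{m+1}\longrightarrow\Phi(X)\longrightarrow0,
\]
where each $Y^i$ is a summand of a product of copies of $X^{(\omega_m)}$. The hypothesis and dimension shifting give
\begin{equation}\label{phi-acyclic}
H^q\bigl(\Hom_A(Q,\Phi(X))\bigr)=0.
\end{equation}

An element $x=(x_\tau)\in\prod_\tau B_\tau$ is the same as a morphism of families $\Z\to B$. For $u\in\Phi(\Z)$, put $\theta_u(x)=\Phi(x)(u)\in\Phi(B)$. The map $\theta_u$ is additive in $x$ and natural in $B$, and it has two further properties.
\begin{itemize}
\item[(a)] If there is $\xi$ such that $x_\tau=0$ whenever $\xi\in\tau$, then $\theta_u(x)=0$ for every $u$.
\item[(b)] If $x_\tau\ne0$ for all $\tau$, then $\theta_u(x)\ne0$ for some $u$.
\end{itemize}
Indeed, by exactness the image of $\Phi(x)$ is $\Phi((\Z x_\tau)_\tau)$. This is zero in case (a) by \eqref{cofinal}, and nonzero in case (b) by Lemma~\ref{limits}(ii).

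Suppose that $z=\sum_i\chi_i\otimes y_i\in X^+\otimes_AQ_q$ is a cycle but not a boundary. For a free module $P$, the map
\[
X^+\otimes_AP\longrightarrow\Hom_A(P,X)^+,\qquad\chi\otimes y\longmapsto\bigl(f\mapsto\chi(f(y))\bigr),
\]
is injective, and it is bijective if $P$ has finite rank. Let $\hat z$ be the image of $z$. Index a basis of $Q_{q+1}$ by a subset of $\omega_m$, and for $\tau\in D$ let $P_\tau$ be spanned by the basis elements with index in $\tau$. If $\hat z$ vanished on the kernel of $\Hom_A(Q_q,X)\to\Hom_A(P_\tau,X)$, it would come from a character of $\Hom_A(P_\tau,X)$. Then $z$ would be the boundary of an element of $X^+\otimes_AP_\tau$. So there are $A$-maps $f_\tau:Q_q\to X$ with
\[
f_\tau(dP_\tau)=0,\qquad x_\tau:=\hat z(f_\tau)\ne0\quad\text{in }\Q/\Z.
\]
By (b), choose $u$ with $\theta_u(x)\neq0$, and define
\[
c:Q_q\longrightarrow\Phi(X),\qquad c(y)=\theta_u\bigl((f_\tau(y))_\tau\bigr).
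\]
Naturality makes $c$ an $A$-map, and (a) shows that $cd$ vanishes on each basis element of $Q_{q+1}$. By \eqref{phi-acyclic}, $c=gd$ for some $A$-map $g:Q_{q-1}\to\Phi(X)$.

The rule $\chi\otimes y\mapsto\Phi(\chi)(g(y))$ defines a homomorphism $X^+\otimes_AQ_{q-1}\to\Phi(\Q/\Z)$. It sends $\sum_i\chi_i\otimes dy_i=0$ to
\[
\sum_i\Phi(\chi_i)(c(y_i))=\theta_u\Bigl(\Bigl(\sum_i\chi_i(f_\tau(y_i))\Bigr)_\tau\Bigr)=\theta_u(x)\ne0,
\]
which is absurd.
\end{proof}

\begin{remark}\label{GP}
The case $m=0$ corresponds to the Mittag-Leffler argument of \cite{Emm,ET}, and the case $m=1$ to the main technical result of \cite{DZ}. The proposition also shows that a strongly Gorenstein projective module with fewer than $\aleph_\omega$ generators is Gorenstein flat; in \cite{DZ} this is proved for $\aleph_1$ generators. To see it, add a contractible complex to the periodic complete resolution so that its terms become free of rank $\aleph_m$, and let $X$ range over the free modules.
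\end{remark}

\section{Rings which are \texorpdfstring{$\aleph_m$}{aleph-m}-coherent}

Throughout this section $m$ is finite. The left $\aleph_m$-coherent rings include all rings of cardinality at most $\aleph_m$, and all algebras with at most $\aleph_m$ generators over a commutative Noetherian ring.

\begin{theorem}\label{cross}
If $A$ is left $\aleph_m$-coherent, then $\sfli(A^{\op})\leq\silp(A)$.
\end{theorem}
\begin{proof}
Induction on $r$ shows that $\aleph_m$-generated submodules of $A^r$ are $\aleph_m$-presented. An $\aleph_m$-generated submodule of any free module is a directed union of at most $\aleph_m$ finitely generated ones, so it is $\aleph_m$-presented too. Hence a finitely presented module $M$ has a resolution $Q$ by free modules of rank at most $\aleph_m$.

Suppose $n=\silp(A)<\infty$ and let $X$ be free. Proposition~\ref{detect} applies to $Q$ with $q=n+1$ and gives $\Tor^A_{n+1}(X^+,M)=0$. Thus $X^+$ has flat dimension at most $n$. Every injective right module is a summand of such an $X^+$.
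\end{proof}

\begin{corollary}\label{coherent}
If $A$ is $\aleph_m$-coherent on both sides, then
\[
\silp(A)+\silp(A^{\op})=\spli(A)+\spli(A^{\op}).
\]
If $A$ is left $\aleph_m$-coherent and $A\cong A^{\op}$, then $\silp(A)=\spli(A)$.
\end{corollary}
\begin{proof}
Suppose the left-hand sum is finite. By Theorem~\ref{cross} and Proposition~\ref{facts}(ii), both $\sfli$ and $\FPD$ are finite for $A$ and for $A^{\op}$. Proposition~\ref{facts}(i) then gives \eqref{symmetry} for both rings. If the right-hand sum is finite, Proposition~\ref{facts}(iii) gives the same conclusion. This proves the formula, and the last assertion follows from it.
\end{proof}

\section{A pure central subring}\label{sec:core}

Let $R$ be a ring and let $\Sigma$ be the set of primes $p$ such that $p^a\in p^{a+1}R$ for some $a\geq0$. If $p^a=p^{a+1}b$, then $u=p^ab^{a+1}$ satisfies
\begin{equation}\label{drazin}
pu^2=u,\qquad p^{a+1}u=p^a.
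\end{equation}
Suppose $v$ also satisfies \eqref{drazin}; after enlarging $a$ we may use the same exponent. Then $u=p^au^{a+1}$ and $v=p^av^{a+1}$, so $ur=purv=rv$ for all $r\in R$. Thus $u$ is unique and central. It is the Drazin inverse of $p$ \cite{Drazin}, and we denote it by $u_p$. Define
\[
k=\text{the subring of }R\text{ generated by }\{u_p:p\in\Sigma\}.
\]
This ring is countable and central. By uniqueness, every automorphism of $R$ fixes it pointwise.

The elements $e_p=1-pu_p$ are idempotents with $u_pe_p=0$ and $p^ae_p=0$, and the last relation makes them pairwise orthogonal. They are the idempotents in the arithmetic decomposition of Zhang and Dai \cite[Section 7]{ZD}, on which this section is based. We assemble the coefficient rings of that decomposition into the single ring $k$, which is solid in the sense of Bousfield and Kan \cite{BK}, so that no gluing is needed.

\begin{proposition}\label{core}
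The inclusion $k\subseteq R$ is pure over $k$, and $\silp(k)=\spli(k)\leq1$.
\end{proposition}
\begin{proof}
Let $\m$ be a maximal ideal of $k$, lying over the prime ideal $\mathfrak p$ of $\Z$. Let $q\in\Sigma$. If $q\notin\mathfrak p$, then $u_q=1/q$ in $k_\m$. If $q\in\mathfrak p$, then $e_q\notin\m$, so $u_q$ and a power of $q$ vanish in $k_\m$. It follows that $k_\m$ is a quotient of $\Z_{\mathfrak p}$.

If $\mathfrak p=0$, or if $\mathfrak p=(p)$ with $p\in\Sigma$, then $k_\m$ is $\Q$ or of the form $\Z/p^b\Z$. It is self-injective, so the injection $k_\m\to R_\m$ splits.

Suppose $\mathfrak p=(p)$ with $p\notin\Sigma$. Each $u_q$ is congruent to an integer modulo $pk$, so $k/pk=\Z/p\Z$ and $\m=pk$. If $p^j\in p^{j+1}R_\m$, then $sp^j\in p^{j+1}R$ for some $s\in k\setminus\m$. Multiplying by an integer, we may assume $s\in1+pk$. This gives $p^j\in p^{j+1}R$, contrary to $p\notin\Sigma$. Hence $p^j\notin p^{j+1}R_\m$ for all $j$. So $k_\m=\Z_{(p)}$, and this discrete valuation ring is pure in $R_\m$.

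Purity can be tested at maximal ideals, so $k$ is pure in $R$. The description of the rings $k_\m$ also shows that the primes outside $\Sigma$ are nonzerodivisors in $k$.

Put $J=\bigoplus_{p\in\Sigma}ke_p$. Each $ke_p$ is a quotient of some $\Z/p^a\Z$, and $k/J$ is a quotient of $\Z[\Sigma^{-1}]$. Let $I$ be an ideal of $k$. Its image in $k/J$ is generated by an integer $N$ which is either zero or a product, possibly empty, of primes outside $\Sigma$.

If $N=0$, then $I=\bigoplus_pIe_p$. Otherwise $N$ is invertible in every $ke_p$, so $I\subseteq kN+J=kN$. Choose $x\in I$ with $x-N\in J$, and a finite sum $e$ of the $e_p$ with $(x-N)(1-e)=0$. Then $I(1-e)=kN(1-e)\cong k(1-e)$. In both cases $I$ is the direct sum of a projective module and of modules over the quasi-Frobenius direct factors $ke_p$. Therefore
\[
\Ext^2_k(k/I,P)\cong\Ext^1_k(I,P)=0
\]
for every projective $P$, and $\silp(k)\leq1$ by Baer's criterion. As $k$ is countable and commutative, Corollary~\ref{coherent} gives $\spli(k)=\silp(k)$.
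\end{proof}

\section{Characteristic modules and the main theorem}

Let $G$ act on $R$, and let $A=R\rtimes G=\bigoplus_{g\in G}Rg$, with $gr=g(r)g$. With $k$ as in Section~\ref{sec:core}, put
\[
S=kG\subseteq A,\qquad\gamma=\Gcd_kG.
\]
We have $A\cong R\otimes_kS$ as right $S$-modules and $A\cong S\otimes_kR$ as left $S$-modules. By Proposition~\ref{core}, $S$ is pure in $A$ on both sides. For $S$-modules $L$ and $Y$ we also get
\begin{equation}\label{change}
\Tor^S_j(A,L)\cong\Tor_j^k(R,L),\qquad\Ext_S^j(A,Y)\cong\Ext_k^j(R,Y).
\end{equation}
Restriction from $A$ to $R$ and from $S$ to $k$ preserves projectives and injectives, because these extensions are free on both sides. Since $S\cong S^{\op}$, \eqref{selfop} gives
\begin{equation}\label{gamma-spli}
\gamma\leq\spli(S).
\end{equation}

The first two lemmas follow the usual method of characteristic modules; compare \cite{GG,Ren,Ster} and \cite[Theorem 8.2]{ZD}.

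\begin{lemma}\label{characteristic}
If $\gamma<\infty$, there is a $k$-projective $S$-module $\Lambda$ with $\pd_S\Lambda=\gamma$, together with a $k$-split $S$-monomorphism $k\to\Lambda$.
\end{lemma}
\begin{proof}
Take $0\to k\to\Lambda\to N\to0$ as in Proposition~\ref{facts}(iv). Over $k$, the module $N$ is a cycle in an exact complex of projectives. Since $\silp(k)\leq1$, it follows that $\Ext^j_k(N,P)=0$ for $j\geq1$ and $P$ projective. Also $\pd_kN<\infty$, so $N$ is $k$-projective.
\end{proof}

\begin{lemma}\label{upper}
We have
\[
\silp(R)\leq\silp(A)\leq\silp(R)+\gamma,\qquad
\spli(R)\leq\spli(A)\leq\spli(R)+\gamma.
\]
\end{lemma}
\begin{proof}
The ring $R$ is a summand of $A$ as an $R$-bimodule. So a projective $R$-module $P$ is an $R$-summand of the projective $A$-module $A\otimes_RP$. Likewise an injective $R$-module $I$ is an $R$-summand of the injective $A$-module $\Hom_R(A,I)$. Restricting resolutions gives the lower bounds.

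Assume $\gamma<\infty$, and let $L_\bullet\to\Lambda$ be an $S$-projective resolution of length $\gamma$ of the module in Lemma~\ref{characteristic}. It splits over $k$. For an $S$-module $L$ and an $A$-module $M$, both $L\otimes_kM$ and $\Hom_k(L,M)$ are $A$-modules, with $G$ acting diagonally and $R$ acting on $M$. The map $g\otimes x\mapsto g\otimes g^{-1}x$ is a natural $A$-isomorphism
\[
S\otimes_kM\cong A\otimes_RM.
\]
Taking right adjoints gives $\Hom_k(S,M)\cong\Hom_R(A,M)$.

Let $E$ be injective over $A$. Each $L_i\otimes_kE$ is a summand of a sum of copies of $A\otimes_RE$, so its projective dimension is at most $\spli(R)$. Hence $\pd_A(\Lambda\otimes_kE)\leq\spli(R)+\gamma$. The monomorphism $E\to\Lambda\otimes_kE$ splits, so $E$ obeys the same bound.

Let $P$ be projective over $A$. Each $\Hom_k(L_i,P)$ is a summand of a product of copies of $\Hom_R(A,P)$, so its injective dimension is at most $\silp(R)$. Hence $\id_A\Hom_k(\Lambda,P)\leq\silp(R)+\gamma$. The epimorphism $\Hom_k(\Lambda,P)\to P$ splits, so $P$ obeys the same bound.
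\end{proof}

It remains to bound $\gamma$ in terms of each invariant of $A$ separately.

\begin{proposition}\label{lower-spli}
We have $\gamma\leq\spli(A)+\silp(k)$.
\end{proposition}
\begin{proof}
Assume $n=\spli(A)<\infty$ and put $\varepsilon=\silp(k)=\spli(k)\leq1$. An injective $S$-module $I$ is a summand of $F^+$ for a free right $S$-module $F$. The map $F\to F\otimes_SA$ is a pure monomorphism of right $S$-modules, so its character dual splits. Thus $I$ is an $S$-summand of the injective $A$-module $E=(F\otimes_SA)^+$.

Let $Y$ be an $S$-module which is injective over $k$. By \eqref{change}, $\Ext_S^j(P,Y)=0$ for $j\geq1$ and every projective $A$-module $P$. Since $\pd_AE\leq n$, we get $\Ext_S^j(I,Y)=0$ for $j>n$.

If instead $Y$ is projective over $k$, then $\id_kY\leq\varepsilon$. Dimension shifting along an $S$-injective coresolution of $Y$ gives $\Ext_S^j(I,Y)=0$ for $j>n+\varepsilon$. This applies to $Y=\Omega^{n+\varepsilon+1}I$, because $\pd_kI\leq\varepsilon$. Hence
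\[
\Ext^1_S(\Omega^{n+\varepsilon}I,\Omega^{n+\varepsilon+1}I)=0,
\]
and $\Omega^{n+\varepsilon}I$ is projective. So $\spli(S)\leq n+\varepsilon$, and \eqref{gamma-spli} completes the proof.
\end{proof}

\begin{proposition}\label{lower-silp}
We have $\gamma\leq\silp(A)$.
\end{proposition}
\begin{proof}
Assume $n=\silp(A)<\infty$. We first show that
\begin{equation}\label{tor}
\Tor_j^S(I,L)=0\qquad(j>n)
\end{equation}
for every injective right $S$-module $I$ and every $k$-flat $S$-module $L$.

By purity, as in the preceding proof, $I$ is an $S$-summand of $X^+$ for a free left $A$-module $X$. Consider the pairs $(H,L')$ with $H\leq G$ countable and $L'\subseteq L$ a countable $k$-pure $kH$-submodule. Since $k$ is countable, any countable subsets of $G$ and $L$ are contained in such a pair. So these pairs form a directed set, and
\[
L\cong\varinjlim S\otimes_{kH}L'.
\]
Each term is $k$-flat. Since $kH$ is countable, each term also has a resolution $P_\bullet$ by free $S$-modules of countable rank. We may therefore assume that $L$ has such a resolution.

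By \eqref{change}, $Q=A\otimes_SP_\bullet$ is a free resolution of $A\otimes_SL$. Hence $\Hom_A(Q,X^{(\omega)})$ has no cohomology above degree $n$. Proposition~\ref{detect} with $m=0$ gives
\[
\Tor_j^S(X^+,L)=H_j(X^+\otimes_AQ)=0\qquad(j>n),
\]
which proves \eqref{tor}.

Next we bound the flat dimension of $I$. Consider the sequence of right $S$-modules
\[
0\longrightarrow Z\longrightarrow P\longrightarrow\Omega^{n+1}I\longrightarrow0,\qquad Z=\Omega^{n+2}I,
\]
with $P$ projective. Since $\spli(k)\leq1$, the module $Z$ is $k$-projective. So $Z^+$ is $k$-injective, and its first $S$-syzygy is $k$-projective. Now \eqref{tor} gives $\Tor^S_{n+2}(I,Z^+)=0$, that is,
\[
\Ext^1_{S^{\op}}(\Omega^{n+1}I,Z^{++})=0.
\]
The pure embedding $Z\to Z^{++}$ therefore extends to $P$. It follows that $Z$ is pure in $P$, so $\Omega^{n+1}I$ is flat. Thus $\sfli(S)=\sfli(S^{\op})\leq n+1$.

Let $F$ be a flat $S$-module. Proposition~\ref{facts}(ii) gives $\pd_A(A\otimes_SF)\leq n$, so $A\otimes_S\Omega^nF$ is projective. By Lemma~\ref{descent}, $\pd_SF\leq n$. Consequently $\spli(S)\leq2n+1$, and $\gamma$ is finite by \eqref{gamma-spli}.

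Finally, take $\Lambda$ as in Lemma~\ref{characteristic} and put $h=\fd_S\Lambda$. Choose a right module $M$ with $\Tor_h^S(M,\Lambda)\ne0$, and embed it in an injective module $I$. Since $\Tor^S_{h+1}(I/M,\Lambda)=0$, we have $\Tor_h^S(I,\Lambda)\neq0$. Hence $h\leq n$ by \eqref{tor}, and $\Omega^n\Lambda$ is flat.

By \eqref{change}, a projective resolution of $\Lambda$ stays exact under $A\otimes_S-$. So $A\otimes_S\Lambda$ has finite projective dimension, which is at most $\FPD(A)\leq n$. Thus $A\otimes_S\Omega^n\Lambda$ is projective, and Lemma~\ref{descent} gives $\gamma=\pd_S\Lambda\leq n$.
\end{proof}

Together these estimates give the first theorem of the introduction.

\begin{theorem}\label{main}
For every action of a group $G$ on a ring $R$,
\begin{align*}
\max\{\silp(R),\gamma\}&\leq\silp(R\rtimes G)\leq\silp(R)+\gamma,\\
\max\{\spli(R),\gamma-1\}&\leq\spli(R\rtimes G)\leq\spli(R)+\gamma.
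\end{align*}
The ring $R\rtimes G$ satisfies \eqref{symmetry} if and only if $R$ does or $\gamma=\infty$.
\end{theorem}
\begin{proof}
The inequalities follow from Lemma~\ref{upper} and Propositions~\ref{core}, \ref{lower-spli} and~\ref{lower-silp}. If $\gamma=\infty$, both invariants of $R\rtimes G$ are infinite. If $\gamma<\infty$, each of them is finite exactly when the corresponding invariant of $R$ is. By Proposition~\ref{facts}(i), a ring satisfies \eqref{symmetry} if and only if its two invariants are both finite or both infinite. The last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro-coherent}]
The first assertion is Theorem~\ref{cross}. If $R\cong R^{\op}$, then $\silp(R)=\spli(R)$ by Corollary~\ref{coherent}, and Theorem~\ref{main} applies.
\end{proof}

\begin{remark}
One may replace $\gamma-1$ by $\gamma$ if $R$ has positive characteristic or contains $\Q$, since then $\silp(k)=0$. One may also do so if $\silp(R)<\infty$: in that case finiteness of $\spli(A)$ forces that of $\gamma$ and of $\silp(A)$, so $\spli(A)=\silp(A)\geq\gamma$. We do not know whether the replacement is always possible.
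\end{remark}

\section{Finite values and examples}

\begin{corollary}\label{finite}
For every action of a group $G$ on a ring $R$,
\[
\max\{\Ggldim(R),\Gcd_kG\}\leq\Ggldim(R\rtimes G)\leq\Ggldim(R)+\Gcd_kG.
\]
Each of $\silp$, $\spli$ and $\Ggldim$ is finite for $R\rtimes G$ if and only if it is finite for $R$ and $\Gcd_kG<\infty$. In particular, its finiteness does not depend on the action.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{main} with Proposition~\ref{facts}(i). The ring $k$ depends only on $R$.
\end{proof}

\begin{example}
Both bounds for $\silp$ are attained, even when they differ. For $R=\Q[x]$ and $G=\Z$ we have $\silp(R)=\gamma=1$. The ring $RG$ has global dimension $2$, so the upper bound is attained.

Now let $G$ be a countably infinite elementary abelian $2$-group and put $R=\Q G$. Then $\silp(R)=1$ by \cite[Example 8.4]{ZD}, and Theorem~\ref{main} with coefficients $\Q$ gives $\gamma=1$. Since $RG\cong\Q[G\times G]\cong R$, the lower bound is attained.
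\end{example}

\begin{example}
Let $R$ be the opposite of the algebra of Chen and Ding \cite{CD}, who work with right modules. Then $\silp(R)=1$, $\spli(R)=\infty$, and $k$ is the prime field. By Theorem~\ref{main}, $RG$ violates \eqref{symmetry} precisely when $\Gcd_kG<\infty$. For $G$ free abelian of infinite rank, $RG$ satisfies \eqref{symmetry} although $R$ does not. So the alternative $\gamma=\infty$ cannot be omitted from the criterion.
\end{example}

\begin{example}
The lower bounds do not extend to crossed products. Write any group as $G=F/N$ with $F$ free. Then $\Q F$ is a crossed product of $\Q N$ by $G$. Both rings are hereditary, whatever the value of $\Gcd_\Q G$.
\end{example}

\begin{remark}\label{open}
We have not proved \eqref{symmetry} for all commutative rings. By Corollary~\ref{coherent}, a commutative counterexample must fail to be $\aleph_m$-coherent for every finite $m$, and so has cardinality at least $\aleph_\omega$. The size restriction cannot simply be deleted from Proposition~\ref{detect}. If it could, with vanishing assumed in all degrees and for all direct sums of copies of $X$, the argument of Remark~\ref{GP} would make every Gorenstein projective module Gorenstein flat. Zhang \cite{Zhang} has shown that this fails over a commutative coherent ring.
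\end{remark}

\end{document}
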